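\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Reciprocal Geodesics]{Reciprocal Geodesics by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

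\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Bourgain and Kontorovich
that the modular surface has many low-lying, fundamental, reciprocal geodesics.
Spectral gaps, the dispersion method and Brun's sieve are replaced by a union
bound and one application of Cauchy--Schwarz to the two ends of a random word.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Sarnak recounts in \cite{Sar10} that the Affine Sieve grew out of a question of
Michel and Venkatesh: can closed geodesics of square-free discriminant be badly
distributed on the modular surface? By Duke's theorem \cite{Duk88}, the union
of all geodesics of a large fundamental discriminant cannot.
Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV09} asked whether
infinitely many individual ones can nevertheless stay in a compact set.
Bourgain and Kontorovich showed in \cite{BK17} that they can, and in \cite{BK19}
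that the geodesics may also be taken reciprocal. The purpose of this note is to
prove the second theorem by elementary means.

\subsection{Statement of the Main Theorem}\

Closed geodesics on $\mathcal X=\PSL_2(\Z)\backslash\PSL_2(\R)$ are understood
to be primitive. We identify them with conjugacy classes $[w]$ of primitive
hyperbolic elements of $\PSL_2(\Z)$, and call $|\tr w|$ the trace of $[w]$.

\begin{Def}
A closed geodesic is {\bf low-lying}, relative to a compact set
$\mathcal Y\subset\mathcal X$, if it never leaves $\mathcal Y$.
\end{Def}

\begin{Def}
For $w=\mat abcd$, divide the form $cx^2+(d-a)xy-by^2$ by the greatest common
divisor $u$ of its coefficients. The result has discriminant
$((\tr w)^2-4)/u^2$. If this is the discriminant of a quadratic field, then
$[w]$ is {\bf fundamental}.
\end{Def}

\begin{Def}
The geodesic $[w]$ is {\bf reciprocal} if reversing time leaves it unchanged,
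that is, if $[w]=[w^{-1}]$.
\end{Def}

Sarnak \cite{Sar07} showed that the number of reciprocal geodesics of trace
less than $X$ is asymptotic to $3X/8$. So the exponent below is nearly the
largest possible.

\begin{thm}[Main Theorem; Bourgain--Kontorovich \cite{BK19}]\label{thm:1}
To each $\eta>0$ there corresponds a compact $\mathcal Y\subset\mathcal X$
which, as $X\to\infty$, contains $\gg_\eta X^{1-\eta}$ fundamental, reciprocal
geodesics of trace less than $X$.
\end{thm}

The method also gives an explicit compact set. Let $\delta_A$ be the Hausdorff
dimension of the set of irrationals in $(0,1)$ with all partial quotients at
most $A$.

\begin{cor}\label{cor:four}
For each $A\ge4$ and $\vep>0$, there are $\gg_{A,\vep}X^{\delta_A-\vep}$
fundamental, reciprocal geodesics of trace less than $X$ whose partial
quotients are all at most $A$.
\end{cor}

\subsection{Ingredients}\

Let $\G=\SL_2(\Z)$, and let $\G^+$ consist of its elements with non-negative
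entries. By the subtractive Euclidean algorithm, $\G^+$ is the free monoid on
$$
L=\mat1011,\qquad R=\mat1101,
$$
and $g\mapsto(1,1)g$ is a bijection from $\G^+$ to the pairs of coprime
positive integers. For $g=\mat abcd$, put
$$
\|g\|^2=a^2+b^2+c^2+d^2=\tr(g^\T g),\qquad \Delta(g)=\|g\|^4-4,
$$
and write $B_H=\{g\in\G^+:\|g\|\le H\}$.

As in \cite{BK19}, we look for $\g$ with $\Delta(\g)$ square-free, because
$[\g^\T\g]$ is then fundamental and reciprocal (Lemma \ref{lem:geo}). Call
$S\subset\G^+$ {\bf prefix-free} if no word in $S$ is an initial segment of
another. Both results above come from the following one.

\begin{thm}\label{thm:main}
Let $Q\ge2$, and let $S\subset B_Q$ be prefix-free, with $|S|=Q^{2\delta}$ and
$\delta>3/4$. Let $G$ be the semigroup generated by $S$, $RL$ and $R^2L$. Then,
as $N\to\infty$,
$$
\#\{\g\in G\cap B_N:\Delta(\g)\text{ is square-free}\}\ \gg\ N^{2\delta}.
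$$
\end{thm}

\begin{rmk}
The only earlier proof of Theorem \ref{thm:1} that we know is the one in
\cite{BK19}. It first removes from $\Delta$ all prime factors below
$N^{1/350}$. This needs asymptotics to moduli as large as a power of $N$, which
come from expansion in a thin semigroup, Selberg's $3/16$ theorem and the
dispersion method. We need only an \emph{upper} bound, summable in $p$, for the
probability that $p^2\mid\Delta$. We get it by varying a short piece at each
end of a word, and it holds whatever stands in the middle
(Proposition \ref{prop:key}). The middle is then free to deal with the finitely
many small primes.
\end{rmk}

\begin{rmk}
From \cite{BK17,BK19} we take the reduction to square-free values, the use of a
triple product with an equidistributing middle factor, and the treatment of
very large primes by the divisor bound. Splitting the primes into three ranges
is standard in square-free sieves \cite{Hoo76}. The identities
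\eqref{eq:norms} are classical; see \cite{FI09}. Bounding collisions in a
congruence quotient by an elementary count of integer matrices is the idea of
Sarnak and Xue \cite{SX91}, which Gamburd \cite{Gam02} carried over to thin
groups of large dimension. Related square-free problems over the whole of
$\SL_2(\Z)$ are treated by Maucourant \cite{Mau24}, using the spectral gap, and
by Shparlinski and Xiao \cite{ShX26}, using the $\delta$-method.
\end{rmk}

\subsection{Organization}\

Four short lemmata are proved in \S\ref{sec:prelim}. The random word is
defined in \S\ref{sec:setup}. Small primes occupy \S\ref{sec:main}, all others
\S\ref{sec:err}, and the two are combined in \S\ref{sec:sieve}. We return to
geodesics in \S\ref{sec:pf}. Besides textbook number theory, the proof of
Theorem \ref{thm:1} quotes only the classical coding of geodesics by words in
$L$ and $R$.

\subsection{Notation}\

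The letter $p$ denotes a prime, and $g^\T$ is the transpose of $g$. On $\G$ we
have $\|gh\|\le\|g\|\|h\|$ and $\|g^{-1}\|=\|g^\T\|=\|g\|$. Implied constants
may depend on an arbitrary $\vep>0$ and, from \S\ref{sec:setup} on, on $S$ and
$Q$. They do not depend on the parameter $z$ of \S\ref{sec:setup} unless a
subscript says so.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local Estimates}\

\begin{lem}\label{lem:local}
Let $\beta(p)$ be the proportion of $g\in\SL_2(\Z/p)$ with $\Delta(g)=0$. Then
$\beta(p)<1$ and $\beta(p)\le4/p$.
\end{lem}

\begin{proof}
For $p=2,3$ it suffices to note that $\Delta(L)=5$. Let $p\ge5$. If $g$ has
columns $u,v$, then
$$
\|gR^x\|^2=(u\cdot u)x^2+2(u\cdot v)x+\|g\|^2 .
$$
This polynomial in $x$ is non-constant mod $p$, since
$(u\cdot u)(v\cdot v)-(u\cdot v)^2=1$. It therefore takes each of the values
$\pm2$ at most twice. So $\Delta$ vanishes on at most four of the $p$ elements
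of each coset $g\langle R\rangle$.
\end{proof}

\subsection{Counting Estimates}\

Let $e=(1,i)^\T$ and $\bar e=(1,-i)^\T$. For $g=\mat abcd\in\G$,
$$
\det(e,ge)=(b+c)+i(d-a),\qquad \det(\bar e,ge)=(c-b)+i(a+d).
$$
Since $ad-bc=1$, it follows that
\begin{equation}\label{eq:norms}
\begin{aligned}
|\det(e,ge)|^2=|\det(\bar e,g\bar e)|^2&=\|g\|^2-2,\\
|\det(\bar e,ge)|^2&=\|g\|^2+2.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:div}
The number of $g\in\G$ with $\|g\|^2=t$ is $\ll t^\vep$.
\end{lem}

\begin{proof}
The Gaussian integers $\det(e,ge)$ and $\det(\bar e,ge)$ determine $g$. Their
norms are $t\mp2$, so the divisor bound leaves $\ll t^{\vep/2}$ choices for each.
\end{proof}

\begin{lem}\label{lem:overlap}
For $h\in\G$ and $H\ge1$, the number of $g\in B_H$ with $gh\in B_H$ is
$\ll H^2/\|h\|$.
\end{lem}

\begin{proof}
Call this number $m$. We may assume that $\|h\|\le H^2$, as otherwise $m=0$.
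The row vectors $(1,1)g$ are $m$ distinct primitive vectors with positive
entries, and they lie in the convex set
$$
C=\{r\in\R^2:\ |r|\le\sqrt2H,\ |rh|\le\sqrt2H\}.
$$
Some column of $h$ has length at least $\|h\|/\sqrt2$. Hence $C$ lies in a
strip of width $4H/\|h\|$, and has area $\ll H^2/\|h\|$. Order the $m$ vectors
by slope. Consecutive ones form with the origin $m-1$ non-overlapping triangles
in $C$, each of area at least $1/2$. Thus $m\ll1+H^2/\|h\|\ll H^2/\|h\|$.
\end{proof}

\begin{lem}\label{lem:pairs}
For $H\ge1$ and an integer $q\ge1$,
$$
\#\{(g,g')\in B_H\times B_H:\ \|g^{-1}g'\|^2\equiv2\ (\mathrm{mod}\ q)\}
\ \ll\ H^2+\frac{H^{4+\vep}}q .
$$
The same bound holds with $g'g^{-1}$ in place of $g^{-1}g'$.
\end{lem}

\begin{proof}
The matrix $h=g^{-1}g'$ has $\|h\|^2=2+jq$ with $0\le j\le H^4/q$. By
Lemmata \ref{lem:div} and \ref{lem:overlap}, the count is
$$
\ll\ H^2+H^\vep\sum_{1\le j\le H^4/q}\frac{H^2}{\sqrt{jq}}
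\ \ll\ H^2+\frac{H^{4+\vep}}q .
$$
The last claim follows by transposition, which preserves $B_H$.
\end{proof}

\section{Construction of \texorpdfstring{$\Pi$}{Pi} and the Sieving Theorem}
\label{sec:setup}

\subsection{Construction of the set \texorpdfstring{$\Pi$}{Pi}}\

Let $S,Q,\delta,G$ be as in Theorem \ref{thm:main}, and define $\sigma>0$ by
$$
4\delta=3+2\sigma .
$$
Let $z\ge3$ be a constant, to be chosen in \S\ref{sec:sieve}, and put
$M=\prod_{p\le z}p$.

The image of $G$ in the finite group $\SL_2(\Z/M)$ is a subgroup. It contains
$R=(R^2L)(RL)^{-1}$ and hence $L$, so it is the whole group. Choose a set
$\aleph\subset G$ containing exactly one representative of each element of
$\SL_2(\Z/M)$, and let $W=W(z)$ be the largest norm of an element of $\aleph$.

For $n\ge1$, give $\Pi=S^n\times\aleph\times S^n$ the uniform probability
measure, and consider the random product
\begin{equation}\label{eq:word}
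\g=s_1\cdots s_n\;\omega\;s_{n+1}\cdots s_{2n}\ \in\ G\cap B_{WQ^{2n}}
\qquad(s_j\in S,\ \omega\in\aleph).
\end{equation}
Because $S$ is prefix-free, the factors of a product of elements of $S$ can be
read off from left to right. Likewise, $\g$ and $\omega$ together determine
all the $s_j$. Therefore
\begin{equation}\label{eq:atom}
\Prob(\g=g)\ \le\ |S|^{-2n}=Q^{-4\delta n}\qquad\text{for every }g\in\G.
\end{equation}

\subsection{The Sieving Theorem}\

\begin{thm}[The Sieving Theorem]\label{thm:sieve}
There are $z\ge3$ and $c>0$ such that, for all sufficiently large $n$,
$$
\Prob\big(\Delta(\g)\text{ is square-free}\big)\ \ge\ c .
$$
\end{thm}

We treat in turn the primes $p\le z$, $z<p\le Q^n$, and $p>Q^n$.

\section{Main Term Analysis}\label{sec:main}

\begin{thm}\label{thm:small}
With probability $\gg(\log z)^{-4}$, no prime $p\le z$ divides $\Delta(\g)$.
\end{thm}

\begin{proof}
Since $\omega$ is uniformly distributed in $\SL_2(\Z/M)$ and independent of the
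$s_j$, the product $\g$ is also uniformly distributed there. By the Chinese
Remainder Theorem, the probability is exactly $\prod_{p\le z}(1-\beta(p))$.
Now apply Lemma \ref{lem:local} and Mertens' estimate.
\end{proof}

\section{Error Term Analysis}\label{sec:err}

\begin{thm}\label{thm:err}
We have
\begin{align}
\Prob\big(p^2\mid\Delta(\g)\big)&\ \ll\ p^{-1-\sigma}
\qquad(2<p\le Q^n),\label{eq:medium}\\
\Prob\big(p^2\mid\Delta(\g)\text{ for some }p>Q^n\big)&\ \ll_z\ Q^{-\sigma n}.
\label{eq:large}
\end{align}
\end{thm}

It is essential that the constant in \eqref{eq:medium} is independent of $z$.
This comes from the uniformity in $h$ of the next estimate, which is the heart
of the proof.

\begin{prop}\label{prop:key}
Uniformly in odd primes $p$, in $H\ge1$ and in $h\in\G$,
$$
\#\{(g_1,g_2)\in B_H\times B_H:\ p^2\mid\Delta(g_1hg_2)\}
\ \ll\ H^2+\frac{H^{4+\vep}}{p^2}.
$$
\end{prop}

\begin{proof}
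Suppose that $p^2\mid\Delta(g)$. As $p$ is odd, $p^2$ divides one of
$\|g\|^2\pm2$. By \eqref{eq:norms}, it then divides the norm of $\det(f,ge)$
for some $f\in\{e,\bar e\}$. Unique factorization in $\Z[i]$ gives
\begin{equation}\label{eq:ideal}
\det(f,ge)\in\fm
\end{equation}
for some ideal $\fm$ of norm $p^2$: either $\fm=(p)$, or $p=\pi\bar\pi$ splits
and $\fm$ is $(\pi^2)$ or $(\bar\pi^2)$. There are at most six pairs $(f,\fm)$,
so we may fix one and count the solutions of \eqref{eq:ideal} with $g=g_1hg_2$.

The group $\G$ permutes the projective line over $\Z[i]/\fm$. Its points are
the classes $[u]$, up to unit multiples, of columns $u$ whose two entries
generate the unit ideal. Any such $u$ is part of a basis, so $[u]=[u']$ if and
only if $\det(u,u')=0$. Thus \eqref{eq:ideal} says that $g_1hg_2[e]=[f]$, or
$$
h\,g_2[e]=g_1^{-1}[f].
$$
For a point $x$ of this line, put
$$
m_1(x)=\#\{g\in B_H:g^{-1}[f]=x\},\quad m_2(x)=\#\{g\in B_H:g[e]=x\}.
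$$
By Cauchy--Schwarz, the number of solutions is
$$
\sum_x m_1(hx)\,m_2(x)\ \le\
\Big(\sum_x m_1(x)^2\Big)^{1/2}\Big(\sum_x m_2(x)^2\Big)^{1/2},
$$
and $h$ has disappeared.

The sum $\sum m_2^2$ counts the pairs $g,g'\in B_H$ for which $g^{-1}g'$ fixes
$[e]$. For such a pair, $\det(e,g^{-1}g'e)$ lies in $\fm$, so its norm
$\|g^{-1}g'\|^2-2$ is divisible by $p^2$. In the same way, $\sum m_1^2$ counts
the pairs for which $g'g^{-1}$ fixes $[f]$, and then $p^2$ divides
$\|g'g^{-1}\|^2-2$. Lemma \ref{lem:pairs} with $q=p^2$ bounds both sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Let $2<p\le Q^n$, and choose $1\le k\le n$ so that $H=Q^k$ satisfies
$p\le H<Qp$. Write \eqref{eq:word} as $\g=g_1hg_2$, where $g_1$ is the product
of the first $k$ factors and $g_2$ that of the last $k$. Then $g_1,h,g_2$ are
independent, and each of $g_1,g_2$ is uniform on a subset of $B_H$ of size
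$|S|^k=H^{2\delta}$. Condition on $h$ and apply Proposition \ref{prop:key} with
$\vep=\sigma$:
$$
\Prob\big(p^2\mid\Delta(\g)\big)\ \ll\ \frac{Q^2H^{2+\sigma}}{H^{4\delta}}
\ =\ Q^2H^{-1-\sigma}\ \le\ Q^2p^{-1-\sigma}.
$$
This is \eqref{eq:medium}.

For \eqref{eq:large}, put $N=WQ^{2n}$. Since $\g$ is a non-empty word,
$t=\|\g\|^2$ lies in $[3,N^2]$. If $p$ is odd and $p^2\mid t^2-4$, then one of
$t\pm2$ is a \emph{positive} multiple of $p^2$, which leaves $\ll N^2/p^2$
values of $t$. By Lemma \ref{lem:div}, the event in \eqref{eq:large} confines
$\g$ to a set of size
$$
\ll\ N^{\sigma/2}\sum_{p>Q^n}\frac{N^2}{p^2}\ \ll_z\ Q^{(3+\sigma)n}.
$$
By \eqref{eq:atom}, each element of this set has probability at most
$Q^{-(3+2\sigma)n}$.
\end{proof}

\section{Proof of the Sieving Theorem}\label{sec:sieve}

Sum \eqref{eq:medium} over $z<p\le Q^n$. Together with Theorem \ref{thm:small}
and \eqref{eq:large}, the union bound gives
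$$
\Prob\big(\Delta(\g)\text{ is square-free}\big)\ \ge\
\frac{c_1}{(\log z)^4}-\frac{c_2}{z^{\sigma}}-O_z(Q^{-\sigma n}),
$$
where $c_1,c_2>0$ depend on neither $z$ nor $n$. Fix $z$ so large that the
first term exceeds the second, and then let $n\to\infty$. This proves
Theorem \ref{thm:sieve}. \qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:main}}\

Fix $z$, and with it $W$, as in Theorem \ref{thm:sieve}. Given a large $N$,
take the largest $n$ with $WQ^{2n}\le N$. By Theorem \ref{thm:sieve} and
\eqref{eq:atom}, at least $cQ^{4\delta n}\gg N^{2\delta}$ distinct elements of
$G\cap B_N$ have square-free $\Delta$. \qed

\subsection{From Matrices to Geodesics}\

We use the classical coding of geodesics \cite{Ser85}. If a word $w\in\G^+$
contains both letters, then $w$ is hyperbolic, and the turns of its axis
through the Farey tessellation spell the periodic word $\cdots www\cdots$. The
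lengths of the runs of equal letters are the partial quotients of the geodesic.
This has two standard consequences.
\begin{enumerate}
\item[(i)] Two such words are conjugate in $\PSL_2(\Z)$ only if they are cyclic
rotations of each other.
\item[(ii)] The geodesics whose runs have length at most $A$ lie in a compact
set $\mathcal Y_A$. Indeed, a lift to the upper half-plane that reaches height
$y$ crosses at least $2y-1$ consecutive vertical edges of the tessellation, and
so makes at least $2y-2$ equal turns in a row.
\end{enumerate}

\begin{lem}\label{lem:geo}
If $\g\in\G^+$ and $\Delta(\g)$ is square-free, then $[\g^\T\g]$ is a
primitive, fundamental, reciprocal geodesic of trace $\|\g\|^2$. Each geodesic
arises from at most two such $\g$.
\end{lem}

\begin{proof}
Let $w=\g^\T\g$ and $t=\tr w=\|\g\|^2$. We have $\g\ne I$, as $\Delta(I)=0$.
Transposition reverses a word and exchanges $L$ with $R$, so $w$ contains both
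letters.

Since $w$ is symmetric, $\mat0{-1}10$ conjugates it to $w^{-1}$. Since $t^2-4$
is square-free, the coefficients of the form attached to $w$ are coprime, and
$t$ is odd. The discriminant is thus the square-free number
$t^2-4\equiv1\pmod4$, which is fundamental.

Suppose that $w=w_0^k$ with $k\ge2$, where $w_0\in\G$ has an eigenvalue
$\lambda>1$. Then
$$
t^2-4=(\lambda^k-\lambda^{-k})^2
=\big((\tr w_0)^2-4\big)\,(\lambda^{k-1}+\lambda^{k-3}+\dots+\lambda^{1-k})^2 .
$$
The last sum is an integer greater than $1$, a contradiction. So $w$ is
primitive.

Finally, let $\g$ have length $m$, and index the letters $x_1,\dots,x_{2m}$ of
$w$ modulo $2m$. Symmetry of $w$ means that $x_{1-k}=x_k^\T$ for all $k$. If
the rotation of $w$ by $j$ places is also symmetric, then
$x_{j+1-k}=x_{j+k}^\T=x_{1-j-k}$ for all $k$, so $w$ has period $2j$.
Primitivity forces $m\mid j$. By (i), the class $[w]$ contains at most two
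symmetric words, and $\g$ is the second half of one of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\

For an integer $K\ge2$, take $Q=3K$ and
$$
S=\{s\in\G^+:\ (1,1)s\in[K,2K)\times[K,2K)\}.
$$
Then $S\subset B_Q$, because $\|s\|\le|(1,1)s|$ on $\G^+$. Appending a
non-empty word to $s\in S$ makes some coordinate of $(1,1)s$ at least $2K$, so
$S$ is prefix-free. Also $|S|$ is the number of coprime pairs in the square,
which is asymptotic to $6K^2/\pi^2$. Hence $\delta\to1$ as $K\to\infty$. Fix
$K$ so that $\delta>\max(3/4,1-\eta)$.

Theorem \ref{thm:main} with $N=\sqrt{X/2}$, followed by Lemma \ref{lem:geo},
gives $\gg X^\delta\ge X^{1-\eta}$ distinct fundamental, reciprocal geodesics
$[\g^\T\g]$ of trace less than $X$, with $\g\in G$.

It remains to see that they are low-lying. Each generator of $G$ contains both
letters, since $(1,1)L^j$ and $(1,1)R^j$ have a coordinate equal to $1<K$. Let
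$\ell$ be the greatest length of a generator. The periodic word of $\g^\T\g$ is
a concatenation of generators and their transposes, and a run can meet at most
two of these pieces. By (ii), all our geodesics lie in $\mathcal Y_{2\ell}$,
which depends only on $\eta$. \qed

\subsection{Proof of Corollary \ref{cor:four}}\

Let $\G_A$ be the semigroup generated by the matrices
$R^aL^b=\mat a110\mat b110$ with $1\le a,b\le A$. Here, and only here, we quote
two further results: Hensley's estimate $\#(\G_A\cap B_H)\asymp_A H^{2\delta_A}$
\cite{Hen89}, and the value $\delta_4=0.7889\ldots$ \cite{Jen04}, which gives
$\delta_A>3/4$ for $A\ge4$.

An element of $\G_A\cap B_H$ is a product of $O(\log H)$ generators. So, as in
\cite{BK19}, some $\gg_A H^{2\delta_A}/\log H$ of these elements have the same
number of factors. Append $RL$ to each, obtaining a set $S\subset B_{3H}$. Its
words all have the same number of runs and end in a run of length one, so $S$
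is prefix-free. With $Q=3H$ and $H$ large, we have
$\delta>\max(3/4,\delta_A-\vep)$. Moreover $G\subset\G_A$, and $\G_A$ is closed
under transposition, so $\g^\T\g\in\G_A$ for every $\g\in G$. Now apply
Theorem \ref{thm:main} and Lemma \ref{lem:geo}. \qed

\end{document}
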